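\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Theta divisors and intersections of two quadrics]
{Theta divisors and rationality of intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ra}{\rightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\begin{document}

\begin{abstract}
We give a short proof that a smooth complete intersection of two
quadrics in $\bP^5$, over a field of characteristic zero, is rational
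precisely when it contains a line. The proof uses neither intermediate
Jacobians nor the Torelli theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset \bP^5$ be a smooth complete intersection of two quadrics
over a field $k\subset \bC$. If $X$ contains a line defined over $k$,
projection from that line shows that $X$ is rational over $k$. Can $X$
be rational without containing such a line?

It cannot. Hassett and Tschinkel proved this first for $k=\bR$
\cite{HTreal} and then for every $k\subset\bC$ \cite[Th.~24]{HT}.
Benoist and Wittenberg \cite{BW} proved it over arbitrary fields, and
Scavia \cite{Scavia} has given a short equivariant adaptation of their
argument. The proofs in \cite{HT,BW,Scavia} share three steps. First,
the intermediate Jacobian of $X$, and principal homogeneous spaces
parametrizing classes of curves, are constructed over the ground field
(or equivariantly). Next, the decomposition theory of principally
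polarized abelian varieties and the precise Torelli theorem identify
a curve blown up by a parametrization $\bP^3\dashrightarrow X$ with the
genus two curve $D$ of the pencil of quadrics. Finally, one applies the
relation $2[F]=[\Pic^1(D)]$ in Galois cohomology, due to Wang
\cite{Wang}, where $F$ is the variety of lines on $X$.

We prove the result (Theorem~\ref{theo:main}) without any of these
steps. Over $\bC$, the variety $F$ is an abelian surface, and the lines
meeting a given line form a theta divisor. We map the curves blown up
by the parametrization to this surface. The blow-up formula forces
their images to add up to a theta divisor. As a theta divisor is a
single smooth curve of genus two, exactly one blown-up curve $C_1$
contributes. It is therefore defined over $k$, and we obtain
$F\simeq\Pic^e(C_1)$ over $k$, for some $e$. If $e$ is even, $F$ has a
rational point. If $e$ is odd, $F$ contains a theta divisor defined
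over $k$, and this divisor singles out a line.

Besides basic facts on line bundles on abelian varieties, we use only
resolution of indeterminacy, the blow-up formula for Chow groups, and
the classical description of the lines on $X_{\bC}$.

\

Several of the ideas are borrowed. Mapping a family of curves to the
Picard schemes of the centers, and exploiting the degree of the
canonical class, come from \cite{HTreal,HT}; see also \cite{BW}. That
the centers represent the minimal class is an observation of Clemens
and Griffiths \cite[\S 3]{CG}, developed by Voisin \cite{Voisin}.
Incidence correspondences serve as polarizations in
\cite{CG,Beauville}. Proposition~\ref{prop:theta} is a special case of
results of Matsusaka \cite{Matsusaka}. What we add is to run the
minimal class argument on the surface of lines, where it produces the
curve $C_1$ directly, and to recover the line from a theta divisor.

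\

Section~\ref{sect:complex} collects the complex geometry, and
Section~\ref{sect:param} puts the blow-up formula in the form we need.
The theorem is proved in Section~\ref{sect:twoquad}.
Section~\ref{sect:other}, which is not needed for the proof, recovers
the obstruction of \cite[Th.~22]{HT} for general threefolds.

\

\noindent
{\bf Conventions:} Galois actions are those of $\Aut(\bC/k)$, whose
fixed field is $k$. A class $Z\in \CH^*(V\times W)$, with $V$ and $W$
smooth and projective, induces homomorphisms
$Z_*:\CH^*(V)\ra \CH^*(W)$ and $Z^*:\CH^*(W)\ra\CH^*(V)$, compatible
with composition of correspondences \cite[\S 16.1]{Fulton}. The
transpose of $Z$ is written $Z^t$.

\section{Review of the complex geometry}
\label{sect:complex}

In this section we work over $\bC$.

\subsection{Theta divisors}
\label{subsect:theta}
Let $\Theta$ be a smooth projective curve of genus two, embedded in its
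Jacobian $J$ by means of a Weierstrass point. Then $\Theta=-\Theta$,
and the canonical divisors of $\Theta$ are the pairs $\{u,-u\}$. For a
divisor $D$ on $J$ and $a\in J$, write $D_a$ for the translate of $D$
by $-a$, and set
$$\phi_D(a)=[D_a]-[D]\in\Pic^0(J).$$
We use the following standard facts \cite[\S\S 6, 8, 16]{Mumford}:
\begin{itemize}
\item $\phi_D$ is a homomorphism, and it is zero exactly when
$[D]\in\Pic^0(J)$;
\item $\Theta^2=2$, $h^0(J,\cO(\Theta))=1$, and
$\phi:=\phi_{\Theta}$ is an isomorphism.
\end{itemize}
Let $s:\CH_0(J)\ra J$ send a zero-cycle to the sum of its points.

\begin{prop}[cf.~\cite{Matsusaka}] \label{prop:theta}
Let $\gamma$ be an effective divisor on $J$ such that
\begin{equation} \label{eq:sum}
s(\gamma\cdot\phi(a))=-a \quad \text{for all } a\in J.
\end{equation}
Then $\gamma$ is a translate of $\Theta$.
\end{prop}

\begin{proof}
We first check \eqref{eq:sum} for $\Theta$ itself. Both sides are
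additive in $a$, so we may take $a$ general, and write $a=v-u$ with
$u,v\in\Theta$ general. The two points of $\Theta\cap\Theta_a$ are then
$u$ and $-v$, whose sum is $-a$, while $s(\Theta\cdot\Theta)=0$ by
adjunction. This proves the claim. In particular, the map
$M\mapsto s(\Theta\cdot M)$ is injective on $\Pic^0(J)$.

Let $n=\deg(\gamma\cdot\Theta)$. Translation by $a$ takes the
zero-cycle class $\gamma\cdot\Theta_a$ to $\gamma_{-a}\cdot\Theta$, and
increases its sum by $na$. Hence
$$s(\Theta\cdot\phi_{\gamma}(-a))=s(\gamma\cdot\phi(a))+na=(n-1)a
=s(\Theta\cdot\phi_{(n-1)\Theta}(-a)).$$
By injectivity $\phi_{\gamma}=\phi_{(n-1)\Theta}$, so
$[\gamma]-(n-1)[\Theta]\in\Pic^0(J)$. Intersecting with $\Theta$ gives
$n=2(n-1)$, that is, $n=2$. Thus $[\gamma]-[\Theta]=\phi(b)$ for some
$b\in J$, and $\gamma$ belongs to the linear system $|\Theta_b|$, whose
only member is $\Theta_b$.
\end{proof}

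\subsection{Lines}
Let $X\subset\bP^5$ be a smooth complete intersection of two quadrics,
$F$ its variety of lines, and $U\subset F\times X$ the universal line.
Write $L_a$ for the line corresponding to $a\in F$. The following
description is classical; see \cite[Ch.~6, \S 3]{GH}, or
\cite[Th.~4.8]{Reid} and \cite{Donagi}.

\begin{theo} \label{theo:classical}
Four lines pass through a general point of $X$. There is an isomorphism
$F\simeq J$, with $(J,\Theta)$ as in Section~\ref{subsect:theta}, such
that distinct lines $L_a$ and $L_b$ meet if and only if $a+b\in\Theta$.
\end{theo}

Here $\Theta$ parametrizes the rulings of the quadrics containing $X$,
and $a+b$ is the ruling of the plane spanned by $L_a$ and $L_b$. Fix
such an isomorphism, and let $m:J\times J\ra J$ denote addition.

\begin{coro} \label{coro:incidence}
For each $a\in J$ we have $U^*[L_a]=[\Theta_a]$ in $\Pic(J)$.
\end{coro}

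\begin{proof}
It suffices to show that $U^t\circ U=m^*[\Theta]$. The fiber product
$U\times_X U$ has two components, both of the expected dimension three.
One is the diagonal of $U$; its image in $J\times J$ is a surface, so
it contributes nothing. The other is the closure of the locus of pairs
of distinct incident lines, and it maps birationally onto
$m^{-1}(\Theta)$. Since $U\ra X$ is generically \'etale of degree four,
this component dominates $X$ and has multiplicity one.
\end{proof}

\section{Curves blown up by a parametrization}
\label{sect:param}

We return to a field $k\subset\bC$.

\begin{prop} \label{prop:blowup}
Let $X$ be a smooth projective threefold, rational over $k$. There
exist a smooth projective curve $C$ over $k$, possibly disconnected or
empty, and a class $R\in\CH^2(C\times X)$ such that
$$R_*R^*z=-z$$
for every algebraically trivial $z\in\CH_1(X_{\bC})$.
\end{prop}

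\begin{proof}
By resolution of indeterminacy \cite{Hironaka}, there is a birational
morphism $\pi:Y\ra X$, where $Y$ is obtained from $\bP^3$ by
successively blowing up closed points and smooth curves over $k$. If
$(C,R)$ works for $Y$ then $(C,(1\times\pi)_*R)$ works for $X$, because
$\pi_*\pi^*z=z$. For $\bP^3$ we take $C=\emptyset$. It remains to pass
from a pair $(C,R)$ for a threefold $W$ to a pair for a blow-up
$\beta:W'\ra W$, with center $A$ and exceptional divisor $E$.

Let $z\in\CH_1(W'_{\bC})$ be algebraically trivial. By the blow-up
formula \cite[\S 6.7]{Fulton},
$$z=\beta^*\beta_*z+w,$$
where $w$ is an integral combination of lines in fibers of
$E_{\bC}\ra A_{\bC}$. The divisor $E$ has degree $-1$ on each such
line.

If $A$ is a closed point, intersecting with the components of $E_{\bC}$
shows that $w=0$. Thus $(C,(1\times\beta)^*R)$ works for $W'$.

If $A$ is a curve, regard $E\subset A\times W'$ as a correspondence, so
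that $w=E_*\delta$ for a divisor $\delta$ on $A_{\bC}$. We have
$E^*E_*\delta=-\delta$. Also $E^*\beta^*\beta_*z=0$, since $\beta_*z$
can be moved off $A$. Hence $\delta=-E^*z$ and
$$z=\beta^*\beta_*z-E_*E^*z.$$
Thus $C\sqcup A$ works for $W'$, with the class $(1\times\beta)^*R$
over $C$ and the class $E$ over $A$.
\end{proof}

\section{Complete intersections of two quadrics}
\label{sect:twoquad}

\begin{theo} \label{theo:main}
Over a field $k$ of characteristic zero, a smooth complete intersection
of two quadrics $X\subset\bP^5$ is rational if and only if it contains
a line defined over $k$.
\end{theo}

\begin{proof}
Suppose that $X$ contains the line $x_2=\cdots=x_5=0$. Its equations
take the form
$$l_{i0}x_0+l_{i1}x_1+q_i=0,\qquad i=0,1,$$
with $l_{ij}$ linear and $q_i$ quadratic in $x_2,\ldots,x_5$.
Smoothness at $[1,0,\ldots,0]$ means that $l_{00}$ and $l_{10}$ are
independent. If $\det(l_{ij})$ were identically zero, we would have
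$(l_{01},l_{11})=\lambda(l_{00},l_{10})$ for a constant $\lambda$, and
$X$ would be singular at $[-\lambda,1,0,\ldots,0]$. So we can solve for
$x_0$ and $x_1$, and $X$ is rational.

Conversely, suppose that $X$ is rational. Both $X$ and a birational
parametrization are defined over a finitely generated subfield, so we
may assume that $k\subset\bC$. Take $(C,R)$ from
Proposition~\ref{prop:blowup} and form the divisor class
$$N=U^t\circ R\in\Pic(C\times F),$$
which is defined over $k$. Identify $F_{\bC}$ with $J$ as in
Theorem~\ref{theo:classical}; this identification need not respect any
Galois action. Let $C_1,\ldots,C_r$ be the components of $C_{\bC}$, and
choose points $p_i\in C_i$.

\smallskip
\noindent
{\em Step 1: The curve $C$ maps onto a theta divisor.}
Restricting $N$ to the fibers of the two projections yields morphisms
$$f=(f_i):J\ra\prod_i\Pic^{e_i}(C_i) \quad\text{and}\quad
g:C_{\bC}\ra J,$$
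given by
$$f(a)=N^*[a]=R^*[L_a], \qquad
\phi(g(p))=N_*([p]-[p_i]) \ \text{ for } p\in C_i.$$
On $C_i\times J$, consider the class $N-(g\times 1)^*m^*[\Theta]$. Its
restriction to $\{p\}\times J$ is $N_*[p_i]-[\Theta]$, which is
independent of $p$. By the seesaw principle \cite[\S 5]{Mumford}, the
class is a sum of pullbacks from the two factors. Its restriction
$f_i(a)-g^*[\Theta_a]$ to $C_i\times\{a\}$ is therefore independent of
$a$, so that
\begin{equation} \label{eq:seesaw}
f(a)-f(0)=g^*\phi(a).
\end{equation}

By the definition of $g$, we have $N_*\delta=\phi(s(g_*\delta))$ for
every divisor $\delta$ of degree zero on each $C_i$. Apply
Corollary~\ref{coro:incidence} and Proposition~\ref{prop:blowup} to
$z=[L_a]-[L_0]$:
$$\phi(a)=U^*z=-U^*R_*R^*z=-N_*(f(a)-f(0)).$$
As $\phi$ is injective, this says that
\begin{equation} \label{eq:inverse}
s\bigl(g_*(f(a)-f(0))\bigr)=-a.
\end{equation}
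By \eqref{eq:seesaw} and the projection formula, the left side equals
$s(\gamma\cdot\phi(a))$, where $\gamma$ is the effective divisor
$\sum_i g_*[C_i]$. Proposition~\ref{prop:theta} shows that $\gamma$ is
a translate of $\Theta$.

\smallskip
\noindent
{\em Step 2: Descent to $k$.}
The divisor $\gamma$ is thus reduced, irreducible, and smooth. So $g$
maps one component, say $C_1$, isomorphically onto $\gamma$, and is
constant on the others. By \eqref{eq:seesaw}, $f_i$ is constant for
$i\neq1$. Equation \eqref{eq:inverse} becomes
\begin{equation} \label{eq:affine}
s(g_*f_1(a))=c-a,
\end{equation}
for a constant $c\in J$. Since $J$ is the Jacobian of $\Theta$, the map
$s\circ g_*:\Pic^{e_1}(C_1)\ra J$ is an isomorphism. Hence so is $f_1$.

In particular, $C_1$ is the only component on which the class
$R^*[L_a]$ varies with $a$. This property is Galois invariant, so $C_1$
is defined over $k$. As $N$ is defined over $k$, so is the isomorphism
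$$f_1:F\stackrel{\sim}{\longrightarrow}\Pic^{e_1}(C_1).$$

\smallskip
\noindent
{\em Step 3: The line.}
The canonical class of $C_1$ is defined over $k$ and has degree two.
Adding a multiple of it to $f_1$ changes only the constant in
\eqref{eq:affine}, so we may assume that $e_1\in\{0,1\}$.

If $e_1=0$ then $f_1^{-1}(0)$ is a line defined over $k$.

If $e_1=1$ then the preimage of $C_1\subset\Pic^1(C_1)$ is a curve in
$F$ defined over $k$. By \eqref{eq:affine} this curve is $c-\gamma$, a
translate of $-\Theta=\Theta$; write it as $\Theta_b$. The map
$$F(\bC)\ra\Pic(F_{\bC}),\qquad a\mapsto U^*[L_a]=[\Theta_a],$$
is Galois equivariant because $U$ is defined over $k$, and injective
because $\phi$ is. As $[\Theta_b]$ is Galois invariant, so is $b$. The
line $L_b$ is therefore defined over $k$.
\end{proof}

\begin{exam}
Take the parametrization inverse to projection from a line $L_b$. It
blows up a quintic curve of genus two, which parametrizes the lines
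meeting $L_b$ \cite[\S 3]{HTreal}. Here $C_1=\Theta_b$, and
$f_1(a)=[\Theta_a]|_{\Theta_b}$ has degree two. By adjunction $f_1(b)$
is the canonical class, so Step~3 returns the line $L_b$.
\end{exam}

\begin{rema}
The effectivity of $\gamma$ is what distinguishes rationality from
weaker properties in this proof. Some such input is unavoidable:
Tschinkel and Zhang \cite[\S 5]{TZ} give examples over $\bQ$ that are
stably rational but contain no line.
\end{rema}

\section{Other threefolds}
\label{sect:other}

Proposition~\ref{prop:blowup} also yields the general obstruction of
\cite{HT}. For this we do use the decomposition theory of principally
polarized abelian varieties: the indecomposable factors are unique as
subvarieties, and the Jacobian of a connected curve of positive genus
is indecomposable \cite[\S 3]{CG}.

\begin{prop} \label{prop:general}
In Proposition~\ref{prop:blowup}, one may choose $(C,R)$ so that the
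components of $C_{\bC}$ have positive genus and
$$R_*:\Pic^0(C_{\bC})\ra\CH_1(X_{\bC})_{alg}$$
is an isomorphism. Then, for each smooth geometrically connected
variety $B$ over $k$ and each $Z\in\CH^2(B\times X)$, there is a
morphism $\Phi:B\ra\Pic^e(C)$ over $k$, for some multidegree $e$, with
$$R_*(\Phi(b)-\Phi(b'))=Z_b-Z_{b'}\quad\text{for all } b,b'\in B(\bC).$$
\end{prop}

\begin{proof}
The endomorphism $\epsilon=-R^*R_*$ of $\Pic^0(C)$ is defined over $k$,
and it is idempotent by Proposition~\ref{prop:blowup}. It is
self-adjoint for the principal polarization, being induced by the
symmetric correspondence $-R^t\circ R$. Its image and kernel are thus
complementary principally polarized factors. So the image is the
Jacobian of a Galois-invariant union of components of positive genus,
and the kernel is the Jacobian of the remaining components. On
algebraically trivial classes we have $R_*\epsilon=R_*$ and
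$\epsilon R^*=R^*$, so the remaining components may be discarded. Now
$-R^*$ is inverse to $R_*$, and we let $\Phi$ be the morphism defined
by $-R^t\circ Z\in\Pic(B\times C)$.
\end{proof}

To compare with \cite{HT}, recall that the Abel--Jacobi map identifies
$\CH_1(X_{\bC})_{alg}$ with the intermediate Jacobian, as $X_{\bC}$ is
rational \cite[Th.~1]{BS}. In \cite[Th.~8 and 17]{HT}, the model of the
intermediate Jacobian over $k$ and the principal homogeneous space
$\tau([Z_b])$ are the targets to which the Abel--Jacobi maps of
families descend, and this property determines them. By
Proposition~\ref{prop:general}, they are $\Pic^0(C)$ and $\Pic^e(C)$.
Finally, consider the family of cycles $R_*\delta$, where $\delta$ runs
over the effective divisors on $C$ of a Galois-invariant multidegree
$d$. The map $\delta\mapsto[\delta]$ has the property required of
$\Phi$, so $\tau([R_*\delta])=[\Pic^d(C)]$. This is the assertion of
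\cite[Th.~22]{HT}.

\end{document}
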